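\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\partial}

\begin{document}

\title{Linearizable and nonlinearizable similarity reductions for a family of dispersionless integrable PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We decide which Lie point symmetry reductions can be linearized for the five integrable dispersionless equations that admit the central quadric ansatz. Every reduction to an ordinary differential equation is linear, or is solved by explicit linear equations that require at most hypergeometric functions and quadratures. A reduction to two independent variables is linearizable if and only if its generator lies in an explicit ideal of codimension one or it gives the Liouville equation. Nine reductions remain. Five are equivalent to the Gibbons--Tsarev system and four to the L\"owner equation. None of the nine is related to a linear second-order equation by a B\"acklund transformation with finitely many auxiliary variables.
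\end{abstract}

\section{Introduction}

Ferapontov, Huard and Zhang \cite{FHZ} determined the equations
\[
\sum_{i,j}\p_i\p_jF^{ij}(u)=0,\qquad u=u(x,y,t),
\]
that are integrable by hydrodynamic reductions. Up to equivalence there are five nonlinear ones:
\begin{align*}
\HH_A&:\quad u_{xx}+u_{yy}-\big(\ln(e^u-1)\big)_{yy}-\big(\ln(e^u-1)\big)_{tt}=0,\\
\HH_B&:\quad u_{xx}+u_{yy}-(e^u)_{tt}=0,\\
\HH_C&:\quad (e^u-u)_{xx}+2u_{xy}+(e^u)_{tt}=0,\\
\HH_D&:\quad u_{xt}-(uu_x)_x-u_{yy}=0,\\
\HH_E&:\quad (u^2)_{xy}+u_{yy}+2u_{xt}=0.
\end{align*}
Here $\HH_B$ is the Boyer--Finley equation and $\HH_D$ is the dispersionless Kadomtsev--Petviashvili (dKP) equation. Their solutions that are constant on central quadrics lead to $P_{VI}$, $P_{III}$, $P_V$, $P_{II}$ and $P_{IV}$ respectively \cite{FHZ}; see \cite{HPK} for recent work on dKP.

Paliathanasis \cite{Pal} computed the Lie point symmetries of this family.\footnote{In \cite{Pal} the first term of $\HH_E$ is printed as $(u^2)_{xx}$. That equation is a rescaling of $\HH_D$, so it is also covered here. We use the form in \cite{FHZ}.} His main result is that suitable pairs of symmetries reduce each equation to a linearizable ordinary differential equation. This leaves two questions. Can \emph{every} reduction to an ordinary differential equation be linearized? And which of the reductions by a \emph{single} symmetry, whose solutions depend on arbitrary functions, can be linearized?

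We answer both. The first answer is yes, with explicit linear equations. For the second, each symmetry algebra has an ideal $\g_0$ of codimension one. All generators in $\g_0$ give linearizable equations, and outside $\g_0$ only one Liouville reduction of $\HH_B$ does so. We identify all the other reductions and prove that they cannot be linearized. They include the scaling reduction of $\HH_A$, which was left unsolved in \cite{Pal} because it has no Lie point symmetry.

Several ingredients are known. The hodograph linearization and its hypergeometric similarity solutions are classical for stationary dKP, the equation of transonic flow \cite{Gud}. For the Boyer--Finley equation a linearization of this kind is due to Ward \cite{Ward}; see also \cite{Cal1}, and \cite{Cal2} for a geometric theory of symmetry reductions of Einstein--Weyl spaces. The Gibbons--Tsarev system and its relation to the L\"owner equation come from \cite{GT1,GT2}, and our rational parametrizations are those of the genus zero Whitham theory \cite{Kri,OS}. System (\ref{cone}) below is the two-phase system of \cite{FHZ}. For dKP, the passage from the Gibbons--Tsarev system to homogeneous solutions is the case $m=0$ of Proposition 1 in \cite{FHZ}.

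Lie reductions of other equations have been classified in \cite{BKMV,VBP,CK}. In \cite{BKMV} the Gibbons--Tsarev equation occurs as a reduction of the Pavlov equation. Abel equations with arbitrary coefficients, like ours, occur for the Boiti--Leon--Pempinelli system in \cite{MP}. Our obstruction to linearization uses characteristic Lie algebras \cite{ZMHS}, together with Igonin's idea \cite{Igo} that B\"acklund transformations preserve suitable Lie algebras up to finite codimension.

Section \ref{s2} contains the definitions and five lemmas common to the whole family. Sections \ref{sA}--\ref{sE} treat the equations one by one. Section \ref{sC8} collects the results in Proposition \ref{main}.

\section{Preliminaries}\label{s2}

All functions are holomorphic, and all statements are local near a generic point. Two subalgebras are \emph{conjugate} if a local point symmetry maps one to the other. They then give point-equivalent reduced equations \cite{Olv}.

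A \emph{finite covering} of an equation adjoins finitely many variables whose first derivatives are prescribed by a system that is compatible on solutions \cite{KV}. Functions on a covering depend on these variables and on finitely many jet variables.

We call a second-order equation in two independent variables \emph{linearizable} if, on some open set, one of its finite coverings is isomorphic to a finite covering of a linear second-order equation in two independent variables. An isomorphism is an invertible change of all the variables that preserves the plane spanned by the total derivatives. This notion includes point and contact transformations, potentials, hodograph and reciprocal transformations, and B\"acklund transformations.

\subsection{The symmetry condition}

A linear change of $\mathbf x=(x,y,t)$, given in each section below, brings each equation to the form $\A(\p)u=\B(\p)G(u)$, that is,
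\[
\operatorname{div}\big(V(u)\nabla u\big)=0,\qquad V=\A-G'(u)\B .
\]
The quadratic forms $\A,\B$ in $k=(k_x,k_y,k_t)$ and the function $G$ are as follows.
\[
\begin{array}{cccc}
\hline\hline
 &\A&\B&G\\ \hline
\HH_A&k_y(k_x-k_t)&k_t(k_x-k_y)&\ln(e^u-1)\\
\HH_B&k_xk_y&k_t^2&e^u\\
\HH_C&k_y(k_x-k_t)&k_xk_t&e^u\\
\HH_D&k_xk_t-k_y^2&k_x^2&u^2/2\\
\HH_E&k_xk_t-k_y^2&k_xk_y&u^2/2\\ \hline\hline
\end{array}
\]
In each case $V$ is nondegenerate and $\B$ is degenerate.

Let $\xi^i\p_i+\eta\p_u$ be a point symmetry. The terms of the invariance condition that contain second derivatives give
\[
\eta V'^{ij}-V^{il}D_l\xi^j-V^{jl}D_l\xi^i=\Lambda V^{ij}
\]
for some function $\Lambda$. The part of the left side that is linear in $\nabla u$ has rank at most two. It therefore vanishes, and $\xi_u=0$.

Define a derivation $\delta$ of polynomials in $k$ by $\delta k_j=k_i\p_j\xi^i$. It preserves the pencil spanned by $\A$ and $\B$. The pencil has finitely many degenerate members, so each of them, and each of their linear factors, is an eigenvector of $\delta$. In particular
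\begin{equation}\label{sym}
\delta\A=\alpha\A+\beta\B,\qquad \delta\B=\gamma\B,\qquad G''\eta=(\gamma-\alpha)G'-\beta .
\end{equation}
Thus $\xi$ determines $\eta$. Up to notation and misprints, the symmetry algebras $\g$ appear in \cite{Pal}. The fields that we list are symmetries by direct substitution, and we use (\ref{sym}) to show that there are no others.

In every case $\g=\mathbb CS\oplus\g_0$, where $S$ is a scaling and $[\g,\g]\subset\g_0$. Hence every two-dimensional subalgebra has a basis
\begin{equation}\label{basis}
\h=\langle X,Y\rangle,\qquad X\in\g_0,\qquad [X,Y]\in\mathbb CX .
\end{equation}
Indeed, take $X\in[\h,\h]$ if $\h$ is not Abelian, and any nonzero $X\in\h\cap\g_0$ if it is. All five equations admit
\[
\Gamma=x\p_x+y\p_y+t\p_t .
\]

\subsection{Translations and ordinary differential equations}

Reduction by a translation $X$ gives $\operatorname{div}(W(u)\nabla u)=0$ in two variables $z=(z^1,z^2)$. Here $W=W_0-G'W_1\neq0$ is the restriction of $V$ to the covectors that annihilate $X$. We call $X$ \emph{singular} if $W_0$ and $W_1$ are linearly dependent. Put
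\[
K(u)=W(u)\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]

\begin{lemma}\label{Lhod}
Every reduction by a translation is linearizable.
\end{lemma}

\begin{proof}
Let $J=W\nabla u$, and introduce the potential $dw=J^1dz^2-J^2dz^1$. The Jacobian of $(u,w)$ with respect to $z$ is $W(\nabla u,\nabla u)$. Where it is nonzero, inversion of the Jacobi matrix gives the linear system
\begin{equation}\label{hod}
z_u=K(u)z_w .
\end{equation}
Choose $z$ so that $W^{11}\ne0$. Then (\ref{hod}) expresses both derivatives of $z^2$ through those of $z^1$. It is therefore a finite covering of a linear second-order equation for $z^1$.
\end{proof}

\begin{lemma}\label{Lode}
Let $\h$ be as in (\ref{basis}), with two-dimensional orbits in $\mathbf x$-space, and let $X$ be a translation.
\begin{enumerate}
\item If $X$ is singular, the reduced ordinary differential equation is linear after a change of the dependent variable.
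\item If $X$ is not singular and $Y$ is affine in $\mathbf x$, the nonconstant invariant solutions are given by the linear equations (\ref{oku}), (\ref{conf}) and (\ref{simple}).
\end{enumerate}
\end{lemma}

\begin{proof}
1. We have $W=\phi'(u)W_*$ with constant $W_*$, so $W_*(\p)\phi=0$. The field $Y$ induces a projectable symmetry of this equation. The terms quadratic in $\nabla\phi$ in the invariance condition show that its $\phi$-component is affine in $\phi$. The similarity ansatz, and hence the reduced equation, is therefore linear.

2. Here $\det W\not\equiv0$, since a two-dimensional space of binary forms cannot consist of squares. The field $Y$ induces $\bar Y=(Mz+\mathbf b)\cdot\nabla$ on the $z$-plane. By (\ref{sym}) and the lists below, $\eta$ depends on $u$ only, $\eta'$ is constant, and
\begin{equation}\label{weight}
(\eta W)'-MW-WM^T=(\eta'-\alpha)W .
\end{equation}
On an invariant solution $\bar Yu=\eta(u)$, and (\ref{weight}) gives $[\bar Y,J]=(\eta'-\alpha)J$. Consequently
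\[
\bar Yw=\rho w+c_0,\qquad \rho=\eta'-\alpha+\operatorname{tr}M,
\]
with a constant of integration $c_0$. The same identity shows that $Y+(\rho w+c_0)\p_w$ induces a symmetry of (\ref{hod}) for every $c_0$. Thus the invariant solutions with $W(\nabla u,\nabla u)\neq0$ correspond to the solutions of (\ref{hod}) with nonzero Jacobian that satisfy
\begin{equation}\label{oku}
\big(\rho w+c_0+\eta(u)K(u)\big)z_w=Mz+\mathbf b .
\end{equation}

Suppose $\eta\not\equiv0$. It suffices to solve (\ref{oku}) at one generic value of $u$, because the flow of the symmetry gives the other level curves. For $\rho=0$ the coefficients are constant. For $\rho\ne0$ the homogeneous system is Fuchsian with three singular points, since $K$ has the distinct eigenvalues $\pm\sqrt{-\det W}$. It is then solved by Gauss hypergeometric functions, and (\ref{oku}) follows by quadratures.

Suppose $\eta\equiv0$. By (\ref{weight}), $M^T$ preserves the null lines of every $W(u)$, and there are infinitely many such lines. Hence $M=mI$, $\alpha=2m$ and $\rho=0$. Equation (\ref{oku}) becomes $c_0z_w=mz+\mathbf b$ with $c_0\neq0$, and it remains to solve
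\begin{equation}\label{conf}
c_0z_u=K(u)(mz+\mathbf b).
\end{equation}
For $m=0$ this is a quadrature. For $m\neq0$ a shift of $z$ removes $\mathbf b$. The resulting system is identified in each section.

Finally, let $W(\nabla u,\nabla u)\equiv0$. Such solutions are the simple waves $k(u)\cdot z=h(u)$ with $W(k,k)=0$. Equation (\ref{weight}) gives $M^Tk+\eta k'=n(u)k$ for some function $n$. The invariance condition is then
\begin{equation}\label{simple}
\eta h'=nh+k\cdot\mathbf b .
\end{equation}
This completes the proof.
\end{proof}

\subsection{The Gibbons--Tsarev system}

Let $\p_i=\p/\p R^i$ for $i=1,2$. Subscripts $1,2$ on $u$ and $v$ denote these derivatives. The Gibbons--Tsarev system is
\begin{equation}\label{GT}
\p_jp_i=\frac{v_j}{p_j-p_i}\quad(i\ne j),\qquad v_{12}=\frac{2v_1v_2}{(p_1-p_2)^2}.
\end{equation}
Its Goursat data are arbitrary: $(p_1,v)$ on $R^2=0$ and $(p_2,v)$ on $R^1=0$. On its solutions the first of the systems
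\begin{equation}\label{aux}
\p_ia=\frac{v_i}{p_i-a},\qquad \p_i\hat a=\frac{\hat a\,v_i}{(p_i-a)^2}
\end{equation}
is compatible. The second is satisfied by the derivative of $a$ with respect to its initial value. The letters $a,b,c$ will denote distinct solutions of the first system.

Let $\kappa(p)$ be one of the functions
\begin{equation}\label{list}
1,\qquad p,\qquad p^2+v,\qquad \frac1{p-a},\qquad \frac{\hat a}{(p-a)^2},
\end{equation}
and put $\kappa_i=\kappa(p_i)$. Then
\begin{equation}\label{comm}
\p_j\kappa_i=\theta v_j(\kappa_j-\kappa_i),\qquad \theta=(p_1-p_2)^{-2},\qquad i\neq j .
\end{equation}
The first four cases follow by substitution. The fifth is the derivative of the fourth with respect to the initial value of $a$.

\begin{lemma}\label{LGT}
Let $\kappa(p)$ be a vector with components of the types (\ref{list}), and let $u$ be a nonconstant function of $v$ and the auxiliary variables. Suppose that $\kappa(p)$ parametrizes the conic $V(u)=0$, and that (\ref{aux}) implies
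\begin{equation}\label{ui}
u_i=v_i\,\B(\kappa_i,\kappa_i).
\end{equation}
Then, for a generic solution of (\ref{GT}), the equations $\kappa_1\cdot\mathbf x=\kappa_2\cdot\mathbf x=0$ define $R^i(\mathbf x)$, and $u(R)$ is a $\Gamma$-invariant solution. Every generic $\Gamma$-invariant solution arises in this way, and $p_1,p_2,v$ are functions on a finite covering of the reduced equation.
\end{lemma}

\begin{proof}
Take a generic $\Gamma$-invariant $u$. The plane of covectors that annihilate $\mathbf x$ contains two null directions of $V$. Choose coordinates $R^1,R^2$ on the space of rays with null gradients $\nabla R^i=s_ik_i(R)$. Differentiating $k_i\cdot\mathbf x=0$ shows that $\p_jk_i\in\langle k_1,k_2\rangle$ for $j\ne i$. Conversely, if this holds and $\det(k_1,k_2,\p_ik_i)\neq0$, then the equations $k_i(R)\cdot\mathbf x=0$ define functions $R^i$ with $\nabla R^i\parallel k_i$.

The Hessian of $R^1$ has the form
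\[
n\otimes k_1+s_1^2\,k_1\otimes\p_1k_1+\mathrm{const}\cdot k_2\otimes k_2
\]
at each point. Its symmetry forces $n\equiv s_1^2\p_1k_1$ modulo $k_1$. Its contraction with $V$ is therefore
\[
2s_1^2V(k_1,\p_1k_1)=-s_1^2u_1V'(k_1,k_1).
\]
The same holds for $R^2$. These terms cancel the diagonal terms of $V'(\nabla u,\nabla u)$, so the reduced equation is equivalent to
\begin{equation}\label{cone}
\begin{gathered}
V(k_i,k_i)=0,\qquad \p_jk_i\in\langle k_1,k_2\rangle\quad(i\neq j),\\
V(k_1,k_2)\,u_{12}+V'(k_1,k_2)\,u_1u_2=0 .
\end{gathered}
\end{equation}

Now start from a solution of (\ref{GT}) and put $k_i=\kappa_i$. Write $\B_{ij}=\B(\kappa_i,\kappa_j)$, and similarly for $V$. The first line of (\ref{cone}) holds by (\ref{comm}). Applying $\p_2$ to $u_1=v_1\B_{11}$ and to $V_{11}=0$ gives
\[
u_{12}=2\theta v_1v_2\B_{12},\qquad 2\theta V_{12}=G''\B_{11}\B_{22}.
\]
Hence $V_{12}u_{12}=G''\B_{12}u_1u_2$, which is the second line. The determinant condition holds generically, because $\p_ip_i$ is arbitrary and $\kappa'(p_i)\notin\langle\kappa_1,\kappa_2\rangle$.

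Conversely, take a solution of (\ref{cone}) with $u_1u_2\ne0$. Use the formula for $u$ to eliminate one of $v$ and the auxiliary variables, and regard the others as new unknowns. The directions of $k_1,k_2$ determine $p_1,p_2$. Equations (\ref{ui}) and (\ref{aux}) then prescribe all first derivatives of the new unknowns. If the eliminated variable is an auxiliary one, its equation follows from (\ref{ui}).

To prove compatibility, integrate this system along the two axes from arbitrary admissible initial values. This gives Goursat data for (\ref{GT}). Solve (\ref{GT}) and (\ref{aux}) with these data. By the previous step we obtain a solution of (\ref{cone}) with the original data $([k_1],u)$ on $R^2=0$ and $([k_2],u)$ on $R^1=0$. Since $V(k_1,k_2)\ne0$, system (\ref{cone}) determines $\p_2[k_1]$, $\p_1[k_2]$ and $u_{12}$, and hence all Taylor coefficients. The two solutions therefore coincide.
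\end{proof}

\subsection{The L\"owner equation}

By the L\"owner equation we mean
\begin{equation}\label{Low}
\frac{\p\lambda}{\p v}=\frac1{p(v)-\lambda},\qquad \lambda=\lambda(v,\tau),\qquad\lambda_\tau\ne0,
\end{equation}
with an arbitrary function $p$. This is (\ref{GT}) with $R^1=\tau$, $p_1=\lambda$, $p_2=p$ and $v_1=0$.

Four of our reduced equations have principal part $U_{\omega\tau}+\chi(\omega,U)U_{\omega\omega}$, where $\tau$ is $y$ or $t$. We label the characteristics $d\omega/d\tau=\chi$ by $\sigma$, and a dot denotes $\p_\tau$ at fixed $\sigma$. Each of these equations will be brought to the form
\begin{equation}\label{abel}
\zeta_\sigma=\frac{\alpha_{-1}}{\zeta}+\alpha_0+\alpha_1\zeta+\alpha_2\zeta^2,\qquad\alpha_{-1}\ne0 .
\end{equation}
The $\alpha_j$ will be linear in two arbitrary functions $c_1(\sigma),c_2(\sigma)$.

\begin{lemma}\label{LLow}
Put $\Pi(\nu)=-(\alpha_{-1}\nu^3+\alpha_0\nu^2+\alpha_1\nu+\alpha_2)$, and let $\nu,\mu,p,v$ be functions of $\sigma$ with $\mu\neq0$ and
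\begin{equation}\label{gauge}
\nu_\sigma=\Pi(\nu),\quad \mu_\sigma=\Pi'(\nu)\mu,\quad p_\sigma=\tfrac12\Pi''(\nu)\mu,\quad v_\sigma=-\alpha_{-1}\mu^2 .
\end{equation}
Then the substitution $1/\zeta=\nu+\mu/(\lambda-p)$ transforms (\ref{abel}) into (\ref{Low}), and
\begin{equation}\label{pprime}
p'(v)=\big(3\nu+\alpha_0/\alpha_{-1}\big)/\mu .
\end{equation}
\end{lemma}

\begin{proof}
Equation (\ref{abel}) says that $(1/\zeta)_\sigma=\Pi(1/\zeta)$. With $q=1/(\lambda-p)$, equation (\ref{Low}) says that $q_\sigma=v_\sigma q^3+p_\sigma q^2$. Expand $\Pi(\nu+\mu q)$ in powers of $q$ and compare coefficients.
\end{proof}

In each application $\zeta$ and the forms $c_i\,d\sigma$ are expressed through $U$ and its derivatives. Thus (\ref{gauge}) defines a finite covering of the reduced equation.

\subsection{An obstruction to linearization}

The next lemma rests on the following contrast. Transport along a characteristic of a linear equation acts on the transverse data by translations, up to a fixed linear map, and translations commute. For (\ref{GT}) it generates infinitely many vector fields on the $\lambda$-line, and these do not commute.

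\begin{lemma}\label{Lno}
Let $\mathcal R$ be a quasilinear second-order equation in two independent variables with two distinct characteristic directions. Suppose that a finite covering of $\mathcal R$ carries functions $p_1,p_2,v$ that satisfy (\ref{GT}) in characteristic coordinates. Assume that $v_2\ne0$, that $v_1$ and $\p_1p_1$ do not both vanish identically, and that infinitely many of the functions $(v_2^{-1}\p_2)^jp_2$ are independent. Then $\mathcal R$ is not linearizable.
\end{lemma}

\begin{proof}
Suppose that it is. By taking a fibre product, we obtain a common finite covering of $\mathcal R$ and of a homogeneous linear equation for $\psi$ on which $p_1,p_2,v$ are defined.

\smallskip\noindent\emph{Step 1: the characteristics agree.}
Call a nonzero total derivative $D$ \emph{slow} if, for any finitely many functions $f_i$, the number of independent functions among the $D^jf_i$ with $j\le N$ is at most $N+O(1)$. This notion does not depend on the coordinates.

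Let $D_1,D_2$ be the characteristic derivatives of $\mathcal R$, and let $U$ be its unknown. The equation expresses $D_1D_2^jU$ through $D_1U$ and the $D_2^iU$ with $i\le j$, apart from the independent variables. So, after finitely many steps, each application of $D_1$ adds just one variable $D_1^jU$. Thus $D_1$ is slow on every finite covering, and so is $D_2$.

For the linear equation, the derivatives of $\psi$ of a given large order span a two-dimensional space modulo lower orders. A noncharacteristic $D$ maps this space isomorphically onto the next one, so it is not slow. Therefore $D_1,D_2$ are characteristic for the linear equation as well. In its characteristic coordinates $R^1,R^2$, the derivative $\p_1\p_2\psi$ is a linear combination of $\psi,\p_1\psi,\p_2\psi$, and (\ref{GT}) holds with the same $\p_1,\p_2$.

\smallskip\noindent\emph{Step 2: a Lie algebra.}
Coordinates on the covering are $R^1,R^2,\psi$, finitely many variables $w$, and $q_j=\p_1^j\psi$, $r_j=\p_2^j\psi$ for $j\geq 1$. Choose $n$ so large that $p_i$, $v_i$ and $\p_iw$ involve $q_j,r_j$ only for $j<n$. Let $\mathcal F$ be the algebra of functions of $R^1,R^2,\psi,w$ and of $q_j,r_j$ with $j\le n$. Let $\mathcal M$ be the algebra of functions that may also depend on $q_j$ with $j>n$.

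The derivation $\p_1$ preserves $\mathcal M$. On $\mathcal M$ we have
\[
\p_2=v_2Z_0+r_{n+1}Z_1,\qquad Z_1=\p/\p r_n,
\]
where $Z_0$ and $Z_1$ preserve both $\mathcal M$ and $\mathcal F$. Adjoin a variable $\lambda$ with
\[
\p_1\lambda=\frac{v_1}{p_1-\lambda},\qquad Z_0\lambda=\frac1{p_2-\lambda},\qquad Z_1\lambda=0 .
\]
By (\ref{GT}) we still have $[\p_1,\p_2]=0$. Let $\mathfrak L$ be the $\mathcal M$-module spanned by $Z_0,Z_1$ and their iterated brackets. For $Z\in\mathfrak L$, the function $Z\lambda$ is a polynomial in $1/(p_2-\lambda)$. Two further properties hold.

(i) Every $Z\in\mathfrak L$ is tangent to $\lambda=p_1$. This holds for $Z_0$ and $Z_1$ by (\ref{GT}), and it passes to brackets.

(ii) $[\p_1,\mathfrak L]\subset\mathfrak L$. Indeed, $\p_1r_{n+1}$ is affine in $r_{n+1}$ with coefficients in $\mathcal M$. Splitting $[\p_1,\p_2]=0$ with respect to $r_{n+1}$ shows that $[\p_1,v_2Z_0]$ and $[\p_1,Z_1]$ are multiples of $Z_1$. The Jacobi identity gives the rest.

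\smallskip\noindent\emph{Step 3: $\mathfrak L$ contains no field $\phi\,\p_\lambda$ with $\phi\neq0$.}
By (i), such a $\phi$ vanishes at $\lambda=p_1$. Choose one of least order, say $\phi=C(\lambda-p_1)^m+\cdots$ with $C\neq0$. By (ii), $\mathfrak L$ contains $\tilde\phi\,\p_\lambda$, where
\[
\tilde\phi=(\p_1\phi)\big|_{\lambda\ \mathrm{fixed}}+\frac{v_1\phi_\lambda}{p_1-\lambda}-\frac{v_1\phi}{(p_1-\lambda)^2}.
\]
If $v_1\not\equiv0$, its leading term is $-(m+1)Cv_1(\lambda-p_1)^{m-2}$. If $v_1\equiv0$, it is $-mC(\p_1p_1)(\lambda-p_1)^{m-1}$. Both contradict the choice of $\phi$.

\smallskip\noindent\emph{Step 4: linearity produces such a field.}
Put $T_j=(\operatorname{ad}Z_0)^jZ_1$. If all $T_jp_2$ vanished, then all $Z_1Z_0^jp_2$ would vanish. This would give $(v_2^{-1}\p_2)^jp_2=Z_0^jp_2\in\mathcal F$ for every $j$, contrary to the independence assumption.

Let $T$ be the first $T_j$ with $Tp_2\not\equiv0$. Induction along the preceding $T_i$ gives $T\lambda=0$. Hence $P_m=(\operatorname{ad}T)^mZ_0$ satisfies
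\[
P_m\lambda=T^m\frac1{p_2-\lambda},
\]
and this function has a pole of order exactly $m+1$ at $\lambda=p_2$.

The algebra $\mathcal F$ involves only finitely many variables. So there are two combinations $P,\tilde P$ of the $P_m$, with coefficients in $\mathcal F$, that annihilate $\mathcal F$ and whose $\lambda$-components have poles of different orders. Then $[P,\tilde P]\lambda$ is the Wronskian of these components, and it is nonzero.

For $j>n$ the linear equation gives
\[
\p_2q_j\equiv\ell_j\pmod{\mathcal F},\qquad \ell_j=\sum_{n<i\le j}c_{ji}(R)\,q_i .
\]
Consider the derivations $Z$ that preserve $\mathcal F$ and satisfy
\[
ZR^1=0,\qquad Zq_j\equiv(ZR^2)\,\ell_j\pmod{\mathcal F}\quad(j>n).
\]
They include $Z_0$ and $Z_1$, and they form an $\mathcal F$-module. They are also closed under brackets. Indeed, for two of them,
\[
Z\tilde Zq_j\equiv(Z\tilde ZR^2)\,\ell_j+(ZR^2)(\tilde ZR^2)\sum_i\big(q_i\,\p_2c_{ji}+c_{ji}\ell_i\big),
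\]
and the last term is symmetric in $Z$ and $\tilde Z$.

Since $PR^2=\tilde PR^2=0$, it follows that $Pq_j$ and $\tilde Pq_j$ lie in $\mathcal F$. Hence $[P,\tilde P]$ annihilates $\mathcal M$. It is thus a nonzero field $\phi\,\p_\lambda$ in $\mathfrak L$, which contradicts Step 3.
\end{proof}

\section{Lie symmetry analysis for equation $\HH_A$}\label{sA}

Take $(i\p_x+i\p_t,\ \p_y+i\p_x,\ \p_y+i\p_t)$ as the new $(\p_x,\p_y,\p_t)$. The equation becomes
\[
u_{xy}-u_{yt}=\big(\ln(e^u-1)\big)_{xt}-\big(\ln(e^u-1)\big)_{yt}.
\]
Any three of the four linear factors of $\A$ and $\B$ are independent, so $\delta$ is scalar on linear forms. Hence
\[
\g_0=\langle\p_x,\p_y,\p_t\rangle,\qquad S=\Gamma .
\]
A field outside $\g_0$ is conjugate, by a translation, to a multiple of $\Gamma$.

All fields are affine, so Lemma \ref{Lode} applies to every $\h$. With $s=e^u$, system (\ref{conf}) is Fuchsian with singular points $s=0,1,\infty$. It is therefore of Gauss type.

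For the reduction by $\Gamma$, put
\[
\kappa=\Big(\frac1{p-a},\frac1{p-b},\frac1{p-c}\Big),\qquad e^u=\frac{a-c}{b-c}.
\]
With $\Delta=(p-a)(p-b)(p-c)$ we have
\[
\A(\kappa)=\frac{a-c}{\Delta},\qquad \B(\kappa)=\frac{a-b}{\Delta},\qquad G'=\frac{a-c}{a-b},
\]
so $V(\kappa)=0$. Moreover,
\[
u_i=\frac{v_i}{p_i-c}\Big(\frac1{p_i-a}-\frac1{p_i-b}\Big)=v_i\B(\kappa_i).
\]
Thus Lemma \ref{LGT} applies.

\section{Lie symmetry analysis for equation $\HH_B$}\label{sB}

With the new derivatives $(\p_x+i\p_y,\ \p_x-i\p_y,\ \p_t)$ the equation is
\[
u_{xy}=(e^u)_{tt}.
\]
Each of $k_x,k_y,k_t$ is an eigenvector of $\delta$. By (\ref{sym}), a symmetry is a sum of the symmetries
\[
L_x(f)=f(x)\p_x-f'\p_u,\qquad L_y(g)=g(y)\p_y-g'\p_u
\]
and a field $h(t)\p_t+2h'\p_u$. Evaluate the characteristic of the last field on the solution $u=\ln(t-t_0)$. It must solve the linearized equation, which gives $3h''+2(t-t_0)h'''=0$ for all $t_0$. Hence $h''=0$, and
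\[
\g_0=\langle\p_t,L_x(f),L_y(g)\rangle,\qquad S=t\p_t+2\p_u .
\]

The flows of $L_x$ and $L_y$ reparametrize $x$ and $y$ arbitrarily. They bring a nonzero $f$ or $g$ to any prescribed nonzero function. So every element of $\g_0$ is conjugate to a translation. Up to a factor and the exchange of $x$ and $y$, every other field is conjugate to one of
\[
S,\qquad S+L_x(2x)=t\p_t+2x\p_x,\qquad S+L_x(x)+L_y(y)=\Gamma .
\]

Consider (\ref{basis}) with $X$ a translation. If $X$ contains $\p_x$, then $[X,Y]\in\mathbb CX$ forces the function $f$ in $Y$ to be affine. If it does not, a reparametrization of $x$ makes $f$ constant and leaves $X$ unchanged. The same holds for $g$, so Lemma \ref{Lode} applies. In (\ref{conf}), $K\,du=(K_0/s+K_1)\,ds$ with $s=e^u$ and constant traceless matrices $K_0,K_1$. Here $K_1$ is nilpotent because $\B$ has rank one, and the system is of Bessel type.

For $\Gamma$, Lemma \ref{LGT} applies with
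\[
\kappa=\Big(1,\frac{\hat a}{(p-a)^2},\frac1{p-a}\Big),\qquad e^u=\hat a .
\]

For $S$, the ansatz $u=2\ln t+U(x,y)$ gives the Liouville equation $U_{xy}=2e^U$. Its classical B\"acklund transformation to $\psi_{xy}=0$ shows that it is linearizable.

For $t\p_t+2x\p_x$, put $e^u=U(\omega,y)$ with $\omega=t/\sqrt x$. We obtain
\begin{equation}\label{BC}
m(\omega)(\ln U)_{\omega y}+U_{\omega\omega}=0
\end{equation}
with $m=\omega/2$. We solve (\ref{BC}) for a general $m$, since it occurs again in the next section.

The characteristics satisfy $\dot\omega=U/m$. In terms of $n=U/U_\omega$, equation (\ref{BC}) reads $\dot n=\dot\omega$. Thus $n-\omega$ depends on $\sigma$ only. Also $U_\sigma=(m\omega_\sigma)^{\displaystyle\cdot}$, so that
\[
\big(\ln(m\omega_\sigma)\big)^{\displaystyle\cdot}=\dot\omega/n=\dot n/n .
\]
Therefore
\begin{equation}\label{BC2}
m(\omega)\,\omega_\sigma=c_1(\sigma)\,\omega+c_2(\sigma).
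\end{equation}
Conversely, let $\omega$ solve (\ref{BC2}) with $c_1\dot\omega\neq0$, and define $U=m\dot\omega$. Then $U_\sigma=c_1\dot\omega$ and $n=\omega+c_2/c_1$, so (\ref{BC}) holds.

For $m=\omega/2$, equation (\ref{BC2}) is (\ref{abel}) with $\zeta=\omega$, $\alpha_{-1}=2c_2$ and $\alpha_0=2c_1$. We may take $\nu=0$ and $\mu=1$ in Lemma \ref{LLow}. The generic solution is then
\[
\frac{t}{\sqrt x}=\lambda(v,y)-p(v),\qquad e^u=\tfrac12(\lambda-p)\lambda_y,
\]
where $\lambda$ solves (\ref{Low}) and $p$ is any nonconstant function.

\section{Lie symmetry analysis for equation $\HH_C$}\label{sC}

With the new derivatives $(\p_x+i\p_t,\ \p_y-\frac12\p_x,\ i\p_t-\p_x)$ the equation is
\[
u_{xy}-u_{yt}=(e^u)_{xt}.
\]
Now $k_x,k_y,k_t$ and $k_x-k_t$ are eigenvectors of $\delta$. So each $\xi^i$ depends on its own variable only, and $\xi^x_x=\xi^t_t$ is constant. Hence
\[
\g_0=\langle\p_x,\p_t,L_y(g)\rangle,\qquad S=x\p_x+t\p_t+\p_u .
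\]

The arguments of Section \ref{sB} apply without change. The elements of $\g_0$ are conjugate to translations, and Lemma \ref{Lode} covers every $\h$. The other fields are conjugate to multiples of $S$ or of $S+L_y(y)=\Gamma$. System (\ref{conf}) again has $K\,du=(K_0/s+K_1)\,ds$. In general $K_1$ is not nilpotent, and the system is of Kummer type.

For $\Gamma$, Lemma \ref{LGT} applies with
\[
\kappa=\Big(\frac1{p-a},1,\frac1{p-b}\Big),\qquad e^u=a-b .
\]

For $S$, put $e^u=tU(\omega,y)$ with $\omega=x/t$. This gives (\ref{BC}) with $m=(1+\omega)/\omega$. In terms of $\zeta=1+\omega$, equation (\ref{BC2}) becomes
\[
\zeta_\sigma=\frac{c_1-c_2}{\zeta}+c_2-2c_1+c_1\zeta .
\]
The coefficients $\alpha_{-1}$ and $\alpha_0$ can be prescribed independently. Given a generic $p(v)$, choose them so that $v_\sigma=1$ and (\ref{pprime}) holds, and solve (\ref{gauge}) for $\nu$ and $\mu$. Thus every generic $p$ occurs.

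\section{Lie symmetry analysis for equation $\HH_D$}\label{sD}

No change of variables is needed. Conditions (\ref{sym}) give
\begin{gather*}
\xi^y_x=\xi^t_x=\xi^t_y=0,\qquad \xi^y_t=2\xi^x_y,\qquad \xi^x_x+\xi^t_t=2\xi^y_y,\\
\eta=2(\xi^x_x-\xi^y_y)u-\xi^x_t .
\end{gather*}
Their general solution is
\[
\xi^t=f,\qquad \xi^y=my+g,\qquad \xi^x=(2m-f')x+\tfrac14m'y^2+\tfrac12g'y+h,
\]
where $f,g,h,m$ are functions of $t$. The following fields are symmetries, and they span $\g_0$:
\begin{align*}
L(f)&=f\p_t+\tfrac23f'y\p_y+\big(\tfrac13f'x+\tfrac16f''y^2\big)\p_x-\big(\tfrac23f'u+\tfrac13f''x+\tfrac16f'''y^2\big)\p_u,\\
Q(g)&=g\p_y+\tfrac12g'y\p_x-\tfrac12g''y\p_u,\qquad N(h)=h\p_x-h'\p_u .
\end{align*}
After subtracting them we may assume $f=g=h=0$. On the solution $u=-x/(t-t_0)$, the characteristic of the remaining field is
\[
-2m'x+\tfrac14y^2\Big(\frac{m'}{t-t_0}-m''\Big).
\]
The linearized equation gives $m''+3m'/(t-t_0)=0$ for all $t_0$. Thus $m$ is constant, and the remaining generator is
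\[
S=2x\p_x+y\p_y+2u\p_u .
\]

The nonzero commutators are
\begin{gather*}
[L(f),L(\tilde f)]=L(f\tilde f'-\tilde ff'),\qquad [Q(g),Q(\tilde g)]=\tfrac12N(g\tilde g'-\tilde gg'),\\
[L(f),Q(g)]=Q(fg'-\tfrac23f'g),\qquad [L(f),N(h)]=N(fh'-\tfrac13f'h),\\
[S,Q(g)]=-Q(g),\qquad [S,N(h)]=-2N(h).
\end{gather*}
Consider a field $\epsilon S+L(f)+Q(g)+N(h)$. If $(\epsilon,f)\ne0$, conjugation by $Q(g_1)$ and then by $N(h_1)$ removes the last two terms. This requires only the solution of linear equations of the form
\[
fg_1'-(\epsilon+\tfrac23f')g_1=g,\qquad fh_1'-(2\epsilon+\tfrac13f')h_1=h .
\]
A reparametrization of $t$ then normalizes $f$. If $(\epsilon,f)=0$ and $g\ne0$, a reparametrization makes $g=1$, and conjugation by some $Q(g_1)$ removes $h$. If only $h$ is nonzero, it can be made equal to $1$. So the elements of $\g_0$ are conjugate to $\p_t$, $\p_y$ or $\p_x$. The other fields are conjugate to multiples of $S$ or of $S+L(3t)=3\Gamma$.

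Now take (\ref{basis}) with $Y=\epsilon S+L(f)+Q(g)+N(h)$. The translation $X=\p_x$ is singular. For $X=\p_t$ the commutation relation gives $f''=g'=h'=0$, so $Y$ is affine. For $X=\p_y$ it gives $f''=g'=0$. If $(\epsilon,f)\neq0$, we remove $h$ as above without changing $X$, and $Y$ becomes affine. Otherwise $\h$ is Abelian and contains a nonzero $N(h)$, which we take as $X$. Lemma \ref{Lode} therefore covers every $\h$.

In (\ref{conf}), $K=K_0+uK_1$ with $K_1$ nilpotent, so the system is of Airy type. For example, $\langle\p_t,\Gamma\rangle$ gives $x/y=c_0\phi'(u)/\phi(u)$ with $c_0^2\phi''+u\phi=0$.

For $\Gamma$, Lemma \ref{LGT} applies with $\kappa=(1,p,p^2+v)$ and $u=v$.

For $S$, put $u=y^2U(\omega,t)$ with $\omega=x/y^2$. The reduced equation is
\[
U_{\omega t}=(U+4\omega^2)U_{\omega\omega}+U_\omega^2-2\omega U_\omega+2U .
\]
Its characteristics satisfy $\dot\omega=-U-4\omega^2$. With $r=U_\omega+2\omega$ it is equivalent to the system
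\begin{equation}\label{Dsys}
\dot r=r(r-6\omega),\qquad \dot\omega_\sigma=-(r+6\omega)\omega_\sigma .
\end{equation}
Indeed, if $U$ is recovered from $\dot\omega$, the second equation is the definition of $r$, and the first is the reduced equation.

Let $\zeta^3=U_{\omega\omega}=r_\sigma/\omega_\sigma-2$. System (\ref{Dsys}) gives $\dot\zeta=r\zeta$ and $(\ln(\omega_\sigma/r))^{\displaystyle\cdot}=-2r$. Hence
\[
\omega_\sigma=c_1(\sigma)\,r\zeta^{-2},\qquad (\zeta_\sigma/\zeta)^{\displaystyle\cdot}=r_\sigma=c_1(1+2\zeta^{-3})\dot\zeta .
\]
One more integration yields
\begin{equation}\label{Dab}
\zeta_\sigma=c_1(\zeta^2-\zeta^{-1})+c_2\zeta .
\end{equation}
Conversely, given a solution of (\ref{Dab}), define $r=\dot\zeta/\zeta$ and $6\omega=r-\dot r/r$. Then
\[
r_\sigma=c_1(\zeta+2\zeta^{-2})r,\qquad (\dot r/r)_\sigma=c_1(\zeta-4\zeta^{-2})r .
\]
So $\omega_\sigma=c_1r\zeta^{-2}$, and (\ref{Dsys}) follows.

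In Lemma \ref{LLow} we now have $\Pi=c_1(\nu^3-1)-c_2\nu$. Taking $\sigma=v$ gives $c_1=\mu^{-2}$ and
\[
p'=3\nu/\mu,\qquad p''=-\tfrac29p'^3-3\mu^{-3}.
\]
For a generic $p$ these relations determine $\nu$ and $\mu$. The equation for $\mu$ in (\ref{gauge}) then determines $c_2$, and the equation for $\nu$ follows from the formula for $p''$. Thus every generic $p$ occurs.

\section{Lie symmetry analysis for equation $\HH_E$}\label{sE}

With the new derivatives $(2\p_x,\p_y,-\p_t)$ the equation is
\[
u_{xt}=(uu_y)_x+u_{yy}.
\]
Conditions (\ref{sym}) give
\[
\xi^x=\xi^x(x),\qquad \xi^t=\xi^t(t),\qquad \xi^y=\xi^y(y,t),\qquad \xi^x_x+\xi^t_t=2\xi^y_y .
\]
Hence $\xi^x_x$ is constant. The ideal $\g_0$ is spanned by $\p_x$ and
\[
L(f)=f\p_t+\tfrac12f'y\p_y-\tfrac12(f'u+f''y)\p_u,\qquad Q(g)=g\p_y-g'\p_u,
\]
where $f,g$ are functions of $t$. The scaling is $S=2x\p_x+y\p_y+u\p_u$. Besides the bracket of two fields $L$, the nonzero commutators are
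\[
[L(f),Q(g)]=Q(fg'-\tfrac12f'g),\qquad [S,Q(g)]=-Q(g),\qquad [S,\p_x]=-2\p_x .
\]
As in Section \ref{sD}, the elements of $\g_0$ are conjugate to $\p_t+e\p_x$, $\p_y+e\p_x$ or $\p_x$, with a constant $e$. The other fields are conjugate to multiples of $S$ or of $S+L(2t)=2\Gamma$.

Take (\ref{basis}) with $Y=\epsilon S+e_1\p_x+L(f)+Q(g)$. The translations $\p_x$ and $\p_y$ are singular. For $X=\p_t+e\p_x$ we get $f''=g'=0$, so $Y$ is affine. For $X=\p_y+e\p_x$ we get $f''=0$. If $(\epsilon,f)\ne0$, conjugation by some $Q(g_1)$ removes $g$ and fixes $X$. Otherwise $\h$ is Abelian and contains a nonzero $Q(\tilde g)$, which is conjugate to $\p_y$ and can be taken as $X$. Lemma \ref{Lode} therefore covers every $\h$. System (\ref{conf}) has $K=K_0+uK_1$ and is of Weber type.

For $\Gamma$, Lemma \ref{LGT} applies with
\[
\kappa=\Big(\frac1{p-a},1,p\Big),\qquad u=a .
\]

For $S$, put $u=\sqrt x\,U(\omega,t)$ with $\omega=y/\sqrt x$. In terms of $s=\omega U_\omega-U$, the reduced equation is
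\[
s_t+(2/\omega-U)s_\omega=U_\omega s .
\]
Its characteristics satisfy $\dot\omega=2/\omega-U$. With $\zeta=\omega s$ it is equivalent to
\begin{equation}\label{Esys}
\dot\zeta=\frac{\zeta(\zeta+2)}{\omega^2},\qquad \Big(\ln\frac{\omega_\sigma}{\omega}\Big)^{\displaystyle\cdot}=-\frac{\zeta+4}{\omega^2}.
\end{equation}
As before, the second equation is the definition of $\zeta$. Given the first equation, the second is equivalent to
\[
\omega_\sigma/\omega=c_1(\sigma)(\zeta+2)/\zeta^2 .
\]
It follows that
\[
\Big(\frac{\zeta_\sigma}{\zeta(\zeta+2)}\Big)^{\displaystyle\cdot}=(\omega^{-2})_\sigma=-2c_1\frac{\dot\zeta}{\zeta^3},
\]
and hence
\[
\zeta_\sigma=\frac{2c_1}{\zeta}+c_1+2c_2\zeta+c_2\zeta^2 .
\]
These steps are reversible if the first equation of (\ref{Esys}) is used to define $\omega$.

In Lemma \ref{LLow} we have $\Pi=-(1+2\nu)(c_1\nu^2+c_2)$. Take $\sigma=v$. Then $p'=(3\nu+\frac12)/\mu$, and $p''$ equals $-2c_2/\mu$ plus a function of $\nu$ and $\mu$. Given $p$, solve this relation for $c_2$, and integrate (\ref{gauge}) from initial values that give the correct $p'$. Thus every generic $p$ occurs.

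\section{Conclusions}\label{sC8}

We collect the results, using the coordinates and the ideals $\g_0$ of Sections \ref{sA}--\ref{sE}.

\begin{proposition}\label{main}
The following statements hold for the equations $\HH_A,\dots,\HH_E$.
\begin{enumerate}
\item Let $\h$ be any two-dimensional algebra of Lie point symmetries with two-dimensional orbits in $(x,y,t)$-space. Then the reduced ordinary differential equation is linear after a change of the dependent variable, or it is solved parametrically by the linear equations (\ref{oku})--(\ref{simple}). These require only quadratures and the Gauss hypergeometric function or its confluent forms.

\item The reduction by a nonzero Lie point symmetry $X$ is linearizable if and only if either $X\in\g_0$, or the equation is $\HH_B$ and $X$ is conjugate to a multiple of $t\p_t+2\p_u$.

\item Every other $X$ is conjugate to a multiple of one of the nine generators in the table. The generic solutions of the reduced equation correspond to those of the indicated system, by explicit formulas and the integration of finitely many ordinary differential equations.
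\end{enumerate}
\[
\begin{array}{ccc}
\hline\hline
 &\text{Gibbons--Tsarev system (\ref{GT})}&\text{L\"owner equation (\ref{Low})}\\ \hline
\HH_A&\Gamma&\text{none}\\
\HH_B&\Gamma&2x\p_x+t\p_t\\
\HH_C&\Gamma&x\p_x+t\p_t+\p_u\\
\HH_D&\Gamma&2x\p_x+y\p_y+2u\p_u\\
\HH_E&\Gamma&2x\p_x+y\p_y+u\p_u\\ \hline\hline
\end{array}
\]
\end{proposition}

\begin{proof}
Each of Sections \ref{sA}--\ref{sE} brings every two-dimensional subalgebra under the hypotheses of Lemma \ref{Lode}. This proves part 1.

The same sections show that the elements of $\g_0$ are conjugate to translations. With Lemma \ref{Lhod} and the Liouville reduction, this proves sufficiency in part 2. They also list the remaining normal forms, which Lemmas \ref{LGT} and \ref{LLow} identify. This proves part 3.

In each of the nine cases a finite covering of the reduced equation carries a solution of (\ref{GT}) in characteristic coordinates, with $v_2\neq0$. We have $v_1\ne0$ in the first column of the table and $\p_1p_1=\lambda_\tau\ne0$ in the second. Every generic function $p_2(v)$ occurs along a characteristic, so its derivatives are independent. Lemma \ref{Lno} now proves necessity in part 2.
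\end{proof}

Part 1 extends the result of \cite{Pal} from selected pairs of symmetries to all of them, and it supplies the solutions. Parts 2 and 3 show that linearization usually takes place after a single reduction, and they determine exactly when it fails. In particular, the five equations share the same scaling reduction, up to finitely many auxiliary variables.

The systems (\ref{conf}) are of Gauss, Bessel, Kummer, Airy and Weber type for $\HH_A,\dots,\HH_E$ respectively. These are the functions that give the classical solutions of the corresponding Painlev\'e equations $P_{VI}$, $P_{III}$, $P_V$, $P_{II}$ and $P_{IV}$.

The classification is local and analytic, and it concerns point symmetries. The negative result does not exclude methods with infinitely many auxiliary variables, such as inverse spectral transforms. Reductions by nonlocal symmetries are a natural next case to study.

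\end{document}
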